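# Regeneration and sharp limit theorems on Artin–Tits monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbes, Gouëzel, Jugé and Mairesse proved a central limit theorem, without a rate, for sums over the Garside normal form of a random element of length $k$ in an irreducible Artin–Tits monoid. We extend it to statistics that are additive only up to an error $O(k^\alpha)$, with $\alpha<1/2$. These include all quasimorphisms. The threshold $1/2$ is sharp. We obtain Berry–Esseen bounds that are optimal, except possibly for one logarithm when $\alpha=0$. We also prove a joint local limit theorem for the multiplicities of the Garside factors, and exponential tails for the penetration distance.

## 1. Results

Let $A$ be an Artin–Tits monoid with finite generating set $S$. Its relations are $sts\cdots=tst\cdots$, with $m_{st}$ letters on each side, whenever $m_{st}<\infty$. We assume that $|S|\ge2$ and that $A$ is *irreducible*: the graph on $S$ with an edge when $3\le m_{st}\le\infty$ is connected. The monoid is *spherical* if $S$ has a common multiple, and then $\Delta$ denotes the least one.

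Fix a multiplicative weight $\omega:A\to(0,\infty)$. Let $X_k$ be a random element of length $k$, chosen with probability proportional to $\omega$. For a braid monoid and $\omega=1$, it is a uniform positive braid with $k$ crossings.

### Previous work

A function on $A$ is *normal-additive* if it has the form $F(x)=\sum_i f(y_i)$, where $(y_i)$ is the Garside normal form of $x$. These functions form a finite-dimensional space. The main limit theorem of Abbes, Gouëzel, Jugé and Mairesse [AGJM, Theorem 5.6] says that, for such $F$, the variable $(F(X_k)-\gamma k)/\sqrt k$ has a Gaussian limit. It includes a criterion for positive variance, but no rate and no local estimate. It is the strongest limit theorem I know for $X_k$ on general Artin–Tits monoids.

Central limit theorems for approximately additive functions are known in other models:

- for quasimorphisms along random walks, by Björklund and Hartnick [BH];
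- for defective cocycles over independent variables, by Mathieu and Sisto [MS];
- for quasimorphisms under Markov measures, by Carrasco and Rodriguez-Hertz [CR].

To my knowledge, none of these provides a rate for general quasimorphisms. Dunfield and Tiozzo [DT] proved a central limit theorem for the signature of positive 3-braids given by random words.

### New results

Let $L(x)$ and $R(x)$ be the sets of generators that divide $x$ on the left and on the right. Fix $a\in S$ and put
$$\mathcal L=\{x:L(x)\subseteq\{a\}\},\qquad \mathcal R=\{x:R(x)\subseteq\{a\}\},\qquad P=\mathcal L\cap\mathcal R .$$
A *cut* of $x$ is a pair $(u,v)\in\mathcal R\times\mathcal L$ with $x=uv$. Its *position* is the length $|u|$.

**Definition.** Let $\alpha\ge0$. A function $F:A\to\mathbb R$ is *$\alpha$-additive* if there is $D$ such that $|F(x)|\le D(1+|x|)$ for all $x$, and
$$|F(uv)-F(u)-F(v)|\le D(1+|uv|)^\alpha \tag{1}$$
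whenever $(u,v)$ is a cut or, in the spherical case, $u=\Delta$. It is *cut-additive* if, moreover, the left side of (1) vanishes for these pairs.

Normal-additive functions are cut-additive (Section 6). A *quasimorphism* is a function for which the left side of (1) is bounded over all $u,v$. Every quasimorphism is $0$-additive.

Write $\operatorname{Kol}$ for the uniform distance between distribution functions.

**Theorem A.** *Let $F$ be $\alpha$-additive, with $0\le\alpha<1/2$. There are $\gamma\in\mathbb R$ and $\sigma\ge0$ such that:*

1. *$\mathbb E F(X_k)=\gamma k+O(k^\alpha)$ and $\|F(X_k)-\gamma k\|_2=\sigma\sqrt k+O(k^\alpha)$.*

2. *If $\sigma>0$, then*
$$\operatorname{Kol}\Big(\frac{F(X_k)-\gamma k}{\sigma\sqrt k},\,\mathcal N(0,1)\Big)=\begin{cases}O(k^{\alpha-1/2})&\text{if }\alpha>0,\\ O(k^{-1/2}\log k)&\text{if }\alpha=0,\\ O(k^{-1/2})&\text{if $F$ is cut-additive.}\end{cases}$$

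3. *If $\alpha=0$, then $\sigma=0$ if and only if $F(x)-\gamma|x|$ is bounded on $P$.*

*For every $A$ and $\omega$, the first and third rates are optimal, and the central limit theorem fails for some $\frac12$-additive function.*

I do not know whether the logarithm in the second rate is necessary.

Let $\mathcal C$ be the set of simple elements other than $1$ and $\Delta$ (see Section 6). Let $N_y(x)$ be the number of factors equal to $y$ in the normal form of $x$.

**Theorem B.** *Suppose that $A$ is not spherical, or that $|S|\ge3$. Let $F=(N_y)_{y\in\mathcal C\setminus\{a\}}$ and $d=|\mathcal C|-1$. There are $\gamma\in\mathbb R^d$ and a positive definite matrix $\Sigma$ such that, uniformly in $n\in\mathbb Z^d$,*
$$\mathbb P(F(X_k)=n)=\frac{\exp\big(-\frac1{2k}(n-k\gamma)\cdot\Sigma^{-1}(n-k\gamma)\big)}{(2\pi k)^{d/2}\sqrt{\det\Sigma}}+O(k^{-(d+1)/2}). \tag{2}$$
*If $A$ is not free, (2) also holds with $d=1$ for the height, that is, the total number of factors.*

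**Corollary C.**

1. *A quasimorphism on $A$ has $\sigma>0$ unless it is at bounded distance from a multiple of the length.*
2. *For positive braids on any fixed number $n\ge3$ of strands, the signature of the closure of $X_k$ and the fractional Dehn twist coefficient of $X_k$ satisfy nondegenerate central limit theorems, with rate $O(k^{-1/2}\log k)$.*
3. *Suppose that $|S|\ge3$ and that $A$ is not free. Remove from $X_k$ the largest power of $\Delta$ dividing it, if $A$ is spherical. The logarithm of the number of words representing the result satisfies a nondegenerate central limit theorem, with rate $O(k^{-1/2})$.*

Section 7 also proves the uniform-braid case of the Gebhardt–Tawn conjecture on penetration distance.

The proof of Theorem A uses no normal form. We show that $X_k$ is, apart from short ends, a product of independent pieces conditioned on their total length (Section 2). Hence $F(X_{i+j})$ is approximately a sum of independent copies of $F(X_i)$ and $F(X_j)$ (Section 3). We then prove a Berry–Esseen theorem for any sequence of laws with this property (Section 4).

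Throughout, $C$ and $c$ are positive constants that do not depend on the lengths involved. For $Y\subseteq A$, we write $Y_k$ for its elements of length $k$, and $\omega(Y)=\sum_{y\in Y}\omega(y)$.

## 2. Regeneration

We use the following classical facts [BS].

- $A$ is cancellative.
- A set $J\subseteq S$ has a common left multiple if and only if it has a common right multiple. It is then called *spherical*. Its least common multiple $\Delta_J$ is the same on both sides, and is a product of letters of $J$.
- A pair $\{s,t\}$ is spherical if and only if $m_{st}<\infty$. Then $\Delta_{\{s,t\}}$ is either side of the defining relation.
- If $A$ is spherical, then $\Delta S=S\Delta$.

Put $A^\circ=A\setminus\Delta A$ if $A$ is spherical, and $A^\circ=A$ otherwise. Then $x\in A^\circ$ if and only if $L(x)\ne S$, if and only if $R(x)\ne S$. The set $A^\circ$ contains $\mathcal L$ and $\mathcal R$, and is closed under taking factors. Reversing words defines an anti-automorphism $x\mapsto\bar x$.

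**Lemma 1.** *If $(u,v)$ is a cut, every word for $uv$ is a word for $u$ followed by a word for $v$.*

*Proof.* We may assume $u,v\neq1$. Every word for $u$ ends with $a$, and every word for $v$ starts with $a$. No side of a relation contains $aa$. So a relation applied to such a concatenation acts inside one of its two parts. ∎

For a cut $(u,v)$, we thus have $L(uv)=L(u)$ if $u\ne1$, and $R(uv)=R(v)$ if $v\ne1$. Consequently $uv\in A^\circ$. Also $\mathcal RP\subseteq\mathcal R$ and $P\mathcal L\subseteq\mathcal L$, so $P$ is a submonoid.

The cuts of $uv$ at positions at most $|u|$ are exactly the pairs $(u_1,u_2v)$, where $(u_1,u_2)$ is a cut of $u$. Indeed, by Lemma 1, any factorisation at such a position has this form with $u=u_1u_2$. Since $u_2\in\mathcal R$, we have $u_2v\in\mathcal L$ if and only if $u_2\in\mathcal L$. The symmetric statement holds at positions at least $|u|$.

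Define four sets:

- $E$ consists of the elements of $A^\circ$ with no cut.
- $H$ consists of the $h\in\mathcal R$ whose only cut is $(h,1)$.
- $T$ consists of the $t\in\mathcal L$ whose only cut is $(1,t)$.
- $I$ consists of the $p\in P\setminus\{1\}$ whose only cuts are $(1,p)$ and $(p,1)$. We call them *primes*. Note that $a\in I$.

Splitting at all cuts shows that each element of $A^\circ\setminus E$ has a unique expression
$$h\,p_1\cdots p_N\,t\qquad(h\in H,\ N\ge0,\ p_i\in I,\ t\in T). \tag{3}$$
Every such product occurs, and its cuts are exactly the junctions between the factors. In particular, $P$ is the free monoid on $I$.

The next lemma produces cuts. Part (a) is a version of the blocking braids of Caruso and Wiest [CW]. The moves in its proof are related to those of [AGJM, §2.2.7].

**Lemma 2.**

(a) *There is $w\in P\setminus\{1\}$ such that $xw\in A^\circ$ implies $xw\in\mathcal R$.*

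(b) *There is $\ell$ such that, for every $x\in A^\circ$, some $y,z$ of length at most $\ell$ satisfy $zxy\in P$.*

*Proof.* If $t\in R(xs)$ and $t\ne s$, then $\Delta_{\{s,t\}}$ right-divides $xs$. This element has a word ending in $ts$, and even in $sts$ if $m_{st}\ge3$. Cancelling gives two rules:

- $R(xs)\subseteq R(x)\cup\{s\}$.
- If $s,t$ are adjacent and $s\notin R(x)$, then $t\notin R(xts)$.

Write $J\rightsquigarrow K$ if there is $y\in A$ such that, for all $x$, $R(x)\subseteq J$ implies $R(xy)\subseteq K$. This relation is reflexive and transitive.

If $t\in J$ is adjacent to $s\notin J$, then $y=ts$ gives $J\rightsquigarrow(J\setminus\{t\})\cup\{s\}$. Transpositions along the edges of a connected graph generate the symmetric group. Therefore $J\rightsquigarrow K$ whenever $|J|=|K|$.

Suppose $2\le|J|<|S|$. Some vertex $s$ has two neighbours $t,t'$. By the previous paragraph, we may move $J$ so that $t,t'\in J$ and $s\notin J$. If $m_{tt'}=\infty$, then $y=t$ gives $J\rightsquigarrow J\setminus\{t'\}$. Otherwise $\Delta_{\{t,t'\}}$ has a word ending in $t$ and a word ending in $t'$. The two rules then show that $y=\Delta_{\{t,t'\}}s$ gives
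$$J\rightsquigarrow(J\setminus\{t,t'\})\cup\{s\}.$$
In both cases the size decreases. So every nonempty proper subset $J$ satisfies $J\rightsquigarrow\{a\}$, through some element $y_J$.

It follows that any $x\in A^\circ$ can be sent into $\mathcal R$ by a right multiplier of bounded length. By reversal, it can be sent into $\mathcal L$ by a left multiplier of bounded length.

(a) Choose $J$ maximal among the proper spherical subsets, and put $w_0=\Delta_Jy_J$. If $xw_0\in A^\circ$, then $R(x\Delta_J)$ is a proper spherical set containing $J$. So it equals $J$, and $xw_0\in\mathcal R$. Also $R(\Delta_J)=J$, so $w_0\in\mathcal R\subseteq A^\circ$. Choose $z$ with $w=zw_0\in\mathcal L$. By the property of $w_0$ just proved, $w\in\mathcal R$, and $w$ has the same property.

(b) Choose $y$ with $xy\in\mathcal R$. Then $xyw\in\mathcal R\subseteq A^\circ$. Choose $z$ with $zxyw\in\mathcal L$. By (a), this element lies in $P$. ∎

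Put $b=w\bar w\in P$. By Lemma 2(a) and its reverse,
$$xby\in A^\circ\quad\Longrightarrow\quad(xw,\bar wy)\text{ is a cut}. \tag{4}$$
Let $B$ be the set of elements of $A^\circ$ that do not have $b$ as a factor. By (4), $B$ contains $E$, $H$, $I$ and $T$.

Replacing $\omega(x)$ by $\lambda^{-|x|}\omega(x)$ does not change the law of $X_k$. The normalisation below follows Kesten's treatment of irreducible self-avoiding bridges [Ke].

**Proposition 3.** *After such a rescaling,*
$$\omega(I)=1,\qquad \omega(B_k)\le Ce^{-ck},\qquad c\le\omega(P_k)\le1,\qquad 1\le\omega(A_k)\le C.$$
*In the spherical case, moreover, $\omega(\Delta)<1$.*

*Proof.* The sequence $\omega(A^\circ_k)$ is submultiplicative and at least $\omega(a)^k$. By Fekete's lemma, we can rescale so that $\omega(A_k^\circ)^{1/k}\to1$ and $\omega(A^\circ_k)\ge1$ for all $k$.

Write $Y(\zeta)=\sum_k\omega(Y_k)\zeta^k$. By cancellativity, the map $x\mapsto zxy$ of Lemma 2(b) has fibres of bounded size. It changes lengths by bounded amounts and weights by bounded factors. Hence
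$$P(\zeta)\le A^\circ(\zeta)\le CP(\zeta)\qquad(1/2\le\zeta<1).$$
So $P(\zeta)=\sum_NI(\zeta)^N$ is finite for $\zeta<1$ and tends to infinity as $\zeta\uparrow1$. This forces $\omega(I)=1$.

Thus $\omega$ is a probability on $I$, and $\omega(P_k)$ is the probability that the partial sums of the lengths of independent primes hit $k$. In particular $\omega(P_k)\le1$. Lemma 2(b) then gives $\omega(A_k^\circ)\le C$.

Write $b=q_1\cdots q_m$ as a product of primes. For $x\in B$, write $zxy=p_1\cdots p_N$. If $N>2\ell$, Lemma 1 shows that $p_{\ell+1}\cdots p_{N-\ell}$ is a factor of $x$. So this sequence of primes avoids the pattern $(q_1,\dots,q_m)$. For $N$ independent primes, this has probability at most
$$(1-\omega(b))^{\lfloor(N-2\ell)/m\rfloor}.$$
Summing over $N$ gives $\omega(B)<\infty$. The set $B$ is closed under factors, so $\omega(B_k)$ is submultiplicative. Since it tends to zero, it decays exponentially.

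The length of a prime therefore has finite mean, and it equals $1$ with positive probability. By the renewal theorem, $\omega(P_k)$ has a positive limit. Each term is positive because $a^k\in P$, so $\omega(P_k)\ge c$.

Finally, $\omega(s)^k\le\omega(A^\circ_k)\le C$ gives $\omega(s)\le1$ for all $s\in S$. By Lemma 2(b), $P$ does not consist only of powers of $a$. Hence $I\ne\{a\}$ and $\omega(a)<1$. In the spherical case, it follows that $\omega(\Delta)<1$. Each element is then uniquely $\Delta^jx$ with $x\in A^\circ$, so $\omega(A_k)\le C$. ∎

We keep this normalisation. In the spherical case, put $H^*=\bigcup_{j\ge0}\Delta^jH$ and $E^*=\bigcup_{j\ge0}\Delta^jE$. Otherwise put $H^*=H$ and $E^*=E$. Then
$$A=E^*\sqcup H^*PT, \tag{5}$$
with unique factorisation. The weights of $E^*_k$, $H^*_k$, $I_k$ and $T_k$ decay exponentially.

Put $\pi_k=\omega(P_k)$, and let $\mu_k$ be the probability $\omega/\pi_k$ on $P_k$. The probability that $X_k$ has given ends $(h,t)$ in (5) is at most $\omega(h)\omega(t)$. We obtain the following description.

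**Corollary 4.** *Outside an event of probability $O(e^{-ck})$, we have $X_k=hUt$ with $h\in H^*$, $U\in P$ and $t\in T$. The length $n=|h|+|t|$ has an exponential tail, uniformly in $k$. Given $(h,t)$, the law of $U$ is $\mu_{k-n}$.*

## 3. Splitting a random element

**Lemma 5.** *For all $i,j\ge1$, one can couple $U\sim\mu_{i+j}$, $U'\sim\mu_i$ and $U''\sim\mu_j$ so that $U'$ and $U''$ are independent and*
$$U=VyV',\qquad U'=Vy',\qquad U''=y''V' .$$
*Here all five factors lie in $P$, and $|y|=|y'|+|y''|$ has an exponential tail, uniformly in $i,j$.*

*Proof.* Let $U\sim\mu_k$ and $0\le m\le k$. Let $m_-\le m\le m_+$ be the nearest cut positions on each side of $m$. Unique factorisation into primes and Proposition 3 give three facts.

- There is a cut at $m$ with probability $\pi_m\pi_{k-m}/\pi_k\ge c_0>0$.
- For $n\geq1$, we have $\mathbb P(m_+-m_-=n)\le Cn\,\omega(I_n)$.
- Given $m_\pm$ and the piece between them, the two outer pieces are independent, with laws $\mu_{m_-}$ and $\mu_{k-m_+}$.

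We first couple any two laws $\mu_{n_1},\mu_{n_2}$ so that the samples share an initial product of primes $V$, and $\min(n_1,n_2)-|V|$ has a uniform exponential tail.

If $n_1=n_2$, take equal samples. Suppose instead that $n_1>n_2$. Expose the first sample from the right, down to its last cut position $m_-\le n_2$. Its unexposed part has law $\mu_{m_-}$. Repeat with the lengths $(m_-,n_2)$, always exposing the longer sample.

In one round, the smaller length decreases by $G=n_2-m_-$. Given the past, $G$ has a uniform exponential tail, and $G=0$ with probability at least $c_0$. When $G=0$, the two lengths agree and the procedure ends. For a small fixed $\theta>0$, we therefore have
$$\mathbb E\big[e^{\theta G}\mathbf 1_{G>0}\mid\text{past}\big]\le1-c_0/2 .$$
Summing over the number of rounds gives $\mathbb E\,e^{\theta(\min(n_1,n_2)-|V|)}\le2/c_0$.

Now take $k=i+j$ and $m=i$. Sample $m_\pm$ and the middle piece of $U$. Given these, couple the left piece with $U'\sim\mu_i$ as above. Independently, use the mirror construction to couple the right piece with $U''\sim\mu_j$. The conditional law of $(U',U'')$ is always $\mu_i\otimes\mu_j$, so these variables are independent. Finally, $|y|$ is the sum of $m_+-m_-$ and the two coupling losses. ∎

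## 4. A Berry–Esseen theorem for approximately additive laws

This section is purely probabilistic and has its own notation. Fix $0\le\alpha<1/2$, and put
$$r_k=k^\alpha\ \text{ if }\alpha>0,\qquad r_k=1+\log k\ \text{ if }\alpha=0 .$$

**Proposition 6.** *Let $(Y_k)_{k\ge1}$ be real random variables with finite fourth moments. Suppose that, for all $i,j\ge1$ and $k=i+j$, there is a coupling*
$$Y_k=Y_i'+Y_j''+\delta,\qquad\|\delta\|_4\le Ck^\alpha,\qquad\mathbb P(|\delta|>Cr_k)\le Ck^{-1/2},$$
*where $Y_i',Y_j''$ are independent copies of $Y_i,Y_j$. Then there are $\gamma$ and $\sigma\ge0$ with*
$$\mathbb EY_k=\gamma k+O(k^\alpha),\qquad\sqrt{\operatorname{Var}Y_k}=\sigma\sqrt k+O(k^\alpha).$$
*If $\sigma>0$, then $\operatorname{Kol}\big(Y_k-\gamma k,\mathcal N(0,\sigma^2k)\big)\le Cr_k/\sqrt k$.*

The error $\delta$ may depend arbitrarily on both summands. For this reason, our pointwise bound on characteristic functions (Step 4) is too weak for the usual smoothing argument. Step 5 closes the gap with an $L^2$ recursion. Step 3 is a third-order comparison in the spirit of the contraction method [NR].

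We use Esseen's inequality [Fe, XVI.3]. If $Y$ is centred, with characteristic function $\varphi$, then for every $\tau>0$,
$$\operatorname{Kol}(Y,\mathcal N(0,\sigma^2k))\le\int_{-\tau}^{\tau}\frac{|\varphi(t)-e^{-\sigma^2kt^2/2}|}{|t|}\,dt+\frac{C}{\tau\sigma\sqrt k}. \tag{6}$$
Also, if $|Y-Y'|\le r$ outside an event of probability $p$, then
$$\operatorname{Kol}(Y,\mathcal N(0,\sigma^2k))\le\operatorname{Kol}(Y',\mathcal N(0,\sigma^2k))+\frac r{\sigma\sqrt k}+p. \tag{7}$$

*Proof of Proposition 6.*

**Step 1: mean and variance.** Let $m_k$ and $s_k$ be the mean and standard deviation of $Y_k$. Both $m_{i+j}-m_i-m_j$ and $s_{i+j}-(s_i^2+s_j^2)^{1/2}$ are $O((i+j)^\alpha)$. So, as sequences in $n$, both $2^{-n}m_{2^nk}$ and $2^{-n/2}s_{2^nk}$ have increments $O(2^{-n(1/2-\alpha)}k^\alpha)$.

They therefore converge to limits $m^*(k)$ and $s^*(k)$, which lie within $O(k^\alpha)$ of $m_k$ and $s_k$. Applying the same two estimates to $2^ni$ and $2^nj$ shows that $m^*$ and $(s^*)^2$ are additive. Thus $m^*(k)=\gamma k$ and $s^*(k)=\sigma\sqrt k$.

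From now on, assume $\sigma>0$ and centre all the variables. This preserves the hypotheses. By (7), it suffices to treat the centred variables. For $k\ge2$, take
$$i=\lfloor k/2\rfloor,\qquad j=\lceil k/2\rceil,\qquad W=Y_i'+Y_j''.$$
Note that $i,j\ge k/3$ and $i^2+j^2\le\frac59k^2$.

**Step 2: fourth moments.** We have $\mathbb EW^4=\mathbb EY_i^4+\mathbb EY_j^4+6s_i^2s_j^2$. If $\|Y_n\|_4\le K\sqrt n$ for all $n<k$, it follows that
$$\|Y_k\|_4\le\big((5/9)^{1/4}K+C\big)\sqrt k.$$
For large $K$, induction gives $\|Y_k\|_4\le K\sqrt k$ for all $k$.

**Step 3: low frequencies.** Put
$$\varphi_k(t)=\mathbb Ee^{\mathrm itY_k},\qquad g_k(t)=e^{-\sigma^2kt^2/2},\qquad d_k=|\varphi_k-g_k|,$$
and $\psi_k(t)=\varphi_k(t)-e^{-s_k^2t^2/2}$. With $\tilde s^2=s_i^2+s_j^2$, consider
$$\eta(t)=\big(\varphi_k(t)-\varphi_i(t)\varphi_j(t)\big)-\big(e^{-s_k^2t^2/2}-e^{-\tilde s^2t^2/2}\big).$$
Then $\eta(0)=\eta'(0)=\eta''(0)=0$. By Hölder's inequality, the third derivative of the first bracket has modulus at most
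$$\mathbb E|(W+\delta)^3-W^3|+|t|\,\mathbb E|W^3\delta|\le Ck^{1+\alpha}(1+|t|\sqrt k).$$
The same bound holds for the second bracket: replace $(W,\delta)$ by $(\tilde sZ,(s_k-\tilde s)Z)$, with $Z$ standard normal. Taylor's formula gives
$$|\psi_k(t)|\le|\psi_i(t)|+|\psi_j(t)|+C|t|^3k^{1+\alpha}(1+|t|\sqrt k).$$

Iterate this down the halving tree. Its internal nodes at depth $h<\log_2k$ have sizes at most $2k/2^h$, and these sizes sum to at most $k$. Each of the $k$ leaves contributes $|\psi_1(t)|\le C|t|^3$. Therefore
$$|\psi_k(t)|\le C|t|^3k\,r_k(1+|t|\sqrt k).$$
Also $|e^{-s_k^2t^2/2}-g_k(t)|\le|t|\,|s_k-\sigma\sqrt k|\le C|t|r_k$. So, for each fixed $\Lambda$,
$$d_k(t)\le C_\Lambda|t|r_k\qquad(|t|\le\Lambda/\sqrt k). \tag{8}$$

**Step 4: all frequencies.** Since $g_k=g_ig_j$,
$$|\varphi_i\varphi_j-g_k|\le d_ig_j+g_id_j+d_id_j. \tag{9}$$
Also $|\varphi_k-\varphi_i\varphi_j|\le|t|\,\mathbb E|\delta|\le C|t|r_k$. Fix $\Lambda$ with $e^{-\sigma^2\Lambda^2/6}\le1/8$.

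We claim that, for a large constant $K$, we have $d_k(t)\le K|t|r_k$ whenever $K|t|r_k\le1/4$. This is clear for $k=1$. It follows from (8) when $|t|\le\Lambda/\sqrt k$. In the remaining case $g_i,g_j\le1/8$, and by induction $d_i,d_j\le K|t|r_k\le1/4$. Then (9) gives
$$d_k(t)\le(K/2+C)|t|r_k,$$
which proves the claim. Since $d_k\le2$ everywhere, we conclude that
$$d_k(t)\le C|t|r_k\qquad\text{for all real }t. \tag{10}$$

**Step 5: an $L^2$ recursion.** Let $\varepsilon\in(0,1]$, to be chosen. Constants do not depend on $\varepsilon$ until it is fixed. Put
$$\tau_k=\frac{\varepsilon}{r_k},\qquad e_k=\int_{-\tau_k}^{\tau_k}\frac{d_k(t)^2}{t^2}\,dt,\qquad e^*=\max(e_i,e_j).$$
These integrals are finite by (10). Note that $\tau_k\le\tau_i,\tau_j$.

Apply (6) to $W$ with $\tau=\tau_k$, and use (9). By (10), the first two terms of (9) contribute $O(r_k/\sqrt k)$. By Cauchy–Schwarz, the third contributes at most $\tau_ke^*$. Using (7) to pass from $W$ to $Y_k$, we get
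$$\operatorname{Kol}(W,\mathcal N(0,\sigma^2k))+\operatorname{Kol}(Y_k,\mathcal N(0,\sigma^2k))\le C\Big(\frac{r_k}{\varepsilon\sqrt k}+\frac{\varepsilon e^*}{r_k}\Big). \tag{11}$$

Let $G$ be the difference of the distribution functions of $Y_k$ and $W$. Then $\|G\|_1\le\mathbb E|\delta|\le Cr_k$, and $\|G\|_\infty$ is bounded by (11). Plancherel's theorem gives
$$\int_{\mathbb R}\frac{|\varphi_k-\varphi_i\varphi_j|^2}{t^2}\,dt=2\pi\|G\|_2^2\le2\pi\|G\|_1\|G\|_\infty\le C\Big(\frac{r_k^2}{\varepsilon\sqrt k}+\varepsilon e^*\Big).$$
On $[-\tau_k,\tau_k]$, we have $d_j\le C\varepsilon$ by (10). So (9) and (10) give
$$\int_{-\tau_k}^{\tau_k}\frac{|\varphi_i\varphi_j-g_k|^2}{t^2}\,dt\le C\Big(\frac{r_k^2}{\sqrt k}+\varepsilon^2e^*\Big).$$
Combining the last two estimates, for some $C_1\geq1$,
$$e_k\le C_1\varepsilon e^*+\frac{C_1r_k^2}{\varepsilon\sqrt k}.$$

Fix $\varepsilon=1/(4C_1)$. Both $r_i^2/\sqrt i$ and $r_j^2/\sqrt j$ are at most $2r_k^2/\sqrt k$. Induction therefore gives $e_k\le Cr_k^2/\sqrt k$. Substituting in (11) completes the proof. ∎

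**Remark.** Proposition 6 also applies, with $\alpha=0$, to the random walks on acylindrically hyperbolic groups in [MS, Theorem 1.1]. The exponential deviation inequality of that theorem supplies the bounds on $\delta$. Their central limit theorem for word length thus holds with rate $O(k^{-1/2}\log k)$.

## 5. Proof of Theorem A

The cut-additive rate is proved in Section 6. Here we prove the other assertions.

**Parts 1 and 2.** Let $Y_k=F(U)$ with $U\sim\mu_k$. Every pair of elements of $P$ is a cut. So, in the coupling of Lemma 5,
$$|F(U)-F(U')-F(U'')|\le C(k^\alpha+|y|).$$
Since $|y|$ has a uniform exponential tail, Proposition 6 applies. It defines $\gamma$ and $\sigma$.

Write $X_k=hUt$ and $n=|h|+|t|$, as in Corollary 4. The event that $X_k\in E^*$ or $n>k/2$ has exponentially small probability. As $|F(X_k)|\le Ck$, it is negligible in all our estimates.

Outside this event, remove the factors $\Delta$ one at a time, and then remove the two ends. By (1),
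$$\big|(F(X_k)-\gamma k)-(F(U)-\gamma(k-n))\big|\le C(1+n)k^\alpha .$$
Given $(h,t)$, the variable $F(X_k)-\gamma k$ therefore has mean $O((1+n)k^\alpha)$ and $L^2$ norm $\sigma\sqrt k+O((1+n)k^\alpha)$.

If $\sigma>0$, the laws $\mathcal N(0,\sigma^2(k-n))$ and $\mathcal N(0,\sigma^2k)$ are at distance $O(n/k)$. By (7), the conditional law of $F(X_k)-\gamma k$ is thus within
$$C\big(r_k+(1+n)k^\alpha\big)/\sqrt k$$
of $\mathcal N(0,\sigma^2k)$. Averaging over $(h,t)$ proves part 1 and the first two rates.

**Part 3.** If $F(x)-\gamma|x|$ is bounded on $P$, then $\operatorname{Var}Y_k$ is bounded, so $\sigma=0$.

Conversely, let $\sigma=0$. Suppose that $q,q'\in P_m$ satisfy $F(q)-F(q')\ge4D+1$. By (1),
$$F(yqy')-F(yq'y')\ge1\qquad(y,y'\in P). \tag{12}$$
Take $U\sim\mu_{Nm}$, and divide its positions into $N$ consecutive windows of length $m$. Call a window *active* if $U$ has cuts at both its endpoints and the piece between them is $q$ or $q'$. Since $c\le\pi_k\le1$, each window is active with probability bounded below, independently of $N$.

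Exchanging $q$ and $q'$ in an active window does not affect the other windows. Condition on the set of active windows and on everything outside them. The indicators of $q$ in the active windows are then independent Bernoulli variables, with parameter $\beta=\omega(q)/(\omega(q)+\omega(q'))$.

By (12), each indicator has conditional covariance at least $\beta(1-\beta)$ with $F(U)$. By Bessel's inequality, the conditional variance of $F(U)$ is at least $\beta(1-\beta)$ times the number of active windows. Hence $\operatorname{Var}Y_{Nm}$ grows linearly in $N$, which contradicts $\sigma=0$.

So $F$ oscillates by at most $4D+1$ on each $P_m$. Its mean there is $\gamma m+O(1)$, which proves part 3.

If $F$ is cut-additive, then $F(x)-\gamma|x|$ is additive on $P$, so it is bounded only if it vanishes. In that case,
$$\sigma=0\iff F\text{ is proportional to the length on }P. \tag{13}$$

**Sharpness.** Let $F_0(x)$ be the number of primes in the middle factor of $x$ in (5), and put $F_0=0$ on $E^*$. This function is cut-additive. The set $I$ contains $a$ and also a longer prime, so $F_0$ has $\sigma>0$ by (13).

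For $0\le\alpha\le1/2$, put $F_\alpha(1)=0$ and
$$F_\alpha(x)=|x|^\alpha\big\lfloor F_0(x)/|x|^\alpha\big\rfloor\qquad(x\neq1).$$
It differs from $F_0$ by at most $|x|^\alpha$. So it is $\alpha$-additive, and it has the same $\sigma$ when $\alpha<1/2$.

By Chebyshev's inequality, $F_\alpha(X_k)$ lies in an interval of length $C\sqrt k$ with probability at least $1/2$. Its values lie in $k^\alpha\mathbb Z$, so it has an atom of mass at least $ck^{\alpha-1/2}$. Its distance from *every* continuous law is therefore at least $\frac c2k^{\alpha-1/2}$. This proves that the first and third rates are optimal.

For $\alpha=1/2$, the same bound excludes a nondegenerate Gaussian limit under any affine normalisation. A degenerate limit at scale $\sqrt k$ is also impossible, since $|F_{1/2}-F_0|\le\sqrt k$ on $A_k$ and the limit law for $F_0$ has unbounded support. ∎

## 6. Cut-additive functions and the local limit theorem

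### Analytic estimates

Given (5), we can use the standard quasi-powers argument [Hw]. Let $F:A\to\mathbb R^d$ have cut-additive coordinates. Put
$$Y(z,\theta)=\sum_{x\in Y}\omega(x)z^{|x|}e^{\mathrm i\theta\cdot F(x)},\qquad\varphi_k(\theta)=\mathbb Ee^{\mathrm i\theta\cdot F(X_k)}.$$
The series for $E^*,H^*,I,T$ are holomorphic when $|z|<1+\eta$ and $|\operatorname{Im}\theta|<\eta$, for some $\eta>0$. By (5),
$$A(z,\theta)=E^*(z,\theta)+\frac{H^*(z,\theta)\,T(z,\theta)}{1-I(z,\theta)}.$$
Since $\omega(I)=1$, for real $\theta$ and $|z|\le1$ we have
$$I(z,\theta)=1\iff z^{|p|}e^{\mathrm i\theta\cdot F(p)}=1\ \text{ for all }p\in P. \tag{14}$$

For $\theta=0$, the only solution is $z=1$, and it is a simple zero of $1-I$. So there is $\rho>1$ such that, for complex $\theta$ near $0$, the function $1-I(\cdot,\theta)$ has exactly one zero in $|z|\le\rho$. This zero is holomorphic in $\theta$. Since $H^*(1,0)T(1,0)>0$, the residue theorem gives
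$$\varphi_k(\theta)=e^{k\kappa(\theta)+\kappa_0(\theta)}\big(1+O(e^{-ck})\big),$$
uniformly near $0$, with $\kappa,\kappa_0$ holomorphic and vanishing at $0$.

Differentiating with Cauchy's formula shows that
$$\kappa(\theta)=\mathrm i\gamma\cdot\theta-\tfrac12\theta\cdot\Sigma\theta+O(|\theta|^3),$$
where $\gamma=\lim\mathbb EF(X_k)/k$ and $\Sigma=\lim\operatorname{Cov}F(X_k)/k$. The error term $O(e^{-ck})$ is holomorphic and vanishes at $0$, so it is $O(|\theta|)$. If $\Sigma$ is positive definite, we obtain, for small real $\theta$,
$$\big|\varphi_k(\theta)e^{-\mathrm ik\gamma\cdot\theta}-e^{-k\theta\cdot\Sigma\theta/2}\big|\le C(|\theta|+k|\theta|^3)e^{-ck|\theta|^2}. \tag{15}$$

For $d=1$, the bound (15) remains true if we centre at the exact mean $\gamma k+O(1)$. Then (6), with a small fixed $\tau$, and (7) give the rate $O(k^{-1/2})$. This completes the proof of Theorem A.

**Proposition 7.** *Suppose that $F:A\to\mathbb Z^d$ is cut-additive and that the vectors $(|p|,F(p))$, for $p\in P$, generate the group $\mathbb Z^{d+1}$. Then $\Sigma$ is positive definite and (2) holds.*

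*Proof.* No nonzero linear combination of the coordinates of $F$ is proportional to the length on $P$. By (13), $\Sigma$ is positive definite.

For $\theta\in[-\pi,\pi]^d\setminus\{0\}$, equation (14) has no solution with $|z|\le1$. By compactness and Cauchy's formula, $\varphi_k(\theta)$ is exponentially small, uniformly outside any fixed neighbourhood of $0$ in this cube. Fourier inversion and (15) now give (2), because the right side of (15) has integral $O(k^{-(d+1)/2})$. ∎

### Proof of Theorem B

We recall the normal form from [AGJM, §2.2]. The *simple elements* form the smallest set that contains $S$ and is closed under right divisors and existing least common right multiples. This set is finite. In the spherical case it is the set of divisors of $\Delta$. The normal form is obtained by repeatedly removing the greatest simple left divisor. Write $y\to y'$ when $(y,y')$ is a normal form. For nontrivial simple elements, the following hold.

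- A sequence is a normal form if and only if each consecutive pair is [AGJM, Lemma 2.8].
- If $L(y')\subseteq R(y)$, then $y\to y'$ [AGJM, Corollary 2.11].
- The graph $(\mathcal C,\to)$ is strongly connected [AGJM, Theorem 2.12].

By the first two facts, normal forms concatenate at every cut and after a factor $\Delta$. So normal-additive functions are cut-additive.

We claim that the vectors $N(p)=(N_y(p))_{y\in\mathcal C}$, for $p\in P$, generate $\mathbb Z^{\mathcal C}$. Let $\chi:\mathbb Z^{\mathcal C}\to\mathbb R/\mathbb Z$ be a homomorphism that vanishes on them. It suffices to prove $\chi=0$. Write $\chi(y)$ for its value on the basis vector indexed by $y$.

Take a closed walk $a=y_0\to\cdots\to y_m\to a$ in $\mathcal C$. Let $x=y_0\cdots y_m\,aw$, with $w$ from Lemma 2. The normal form of $x$ is $(y_0,\dots,y_m)$ followed by that of $aw$. It starts with $a$, so $x\in\mathcal L$. Lemma 2(a) then gives $x\in P$. Since also $aw\in P$, we obtain $\sum_i\chi(y_i)=0$.

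Define $g(y)$ as the sum of $\chi$ along a walk from $a$ to $y$, omitting the last vertex. Appending a fixed walk back to $a$ shows that this does not depend on the walk. Then
$$g(y')=g(y)+\chi(y)\qquad\text{whenever }y\to y'.$$
In particular, $g$ is constant on the successors of each vertex. We now argue as in the proof of [AGJM, Theorem 5.6].

If $A$ is not spherical, a simple element that is maximal for left divisibility has every vertex as a successor. If $A$ is spherical, the successors of $\Delta_{S\setminus\{s\}}$ include all $y\in\mathcal C$ with $s\notin L(y)$. These sets cover $\mathcal C$, and any two share a generator because $|S|\ge3$. In both cases $g$ is constant. Hence $\chi=0$, which proves the claim.

Since $|a|=1$, the map $N\mapsto(\sum_y|y|N_y,(N_y)_{y\ne a})$ is an isomorphism of lattices. Proposition 7 gives the first assertion of Theorem B.

If $A$ is not free, some $m_{st}$ is finite, and then $st\in\mathcal C$. The map $\mathbb Z^{\mathcal C}\to\mathbb Z^2$ sending $y$ to $(|y|,1)$ is therefore onto. It sends $N(p)$ to the length and height of $p$, so Proposition 7 applies to the height. ∎

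## 7. Applications

**Proof of Corollary C.** (1) Let $F$ be a quasimorphism with $\sigma=0$, and put $\psi(x)=F(x)-\gamma|x|$. By Theorem A, $\psi$ is bounded on $P$. By Lemma 2(b), it is bounded on $A^\circ$. This settles the non-spherical case.

In the spherical case, $a^N$ left-divides $\Delta^N$, since $\Delta A=A\Delta$. Let $n$ be minimal with $\Delta^n=a^Nv$ for some $v\in A$. By minimality, $v\in A^\circ$. So $|\psi(\Delta^n)|\le C$, and $n\to\infty$ with $N$. The function $n\mapsto\psi(\Delta^n)$ is additive up to a bounded error, so it is linear up to a bounded error, as in Step 1 of Section 4. Its slope must be zero. Thus $\psi$ is bounded on all elements $\Delta^nx$ with $x\in A^\circ$, that is, on $A$.

(2) Let $s_1,s_2$ be the first two braid generators. The signature of the closure is a quasimorphism [GG]. By the classical formulas for torus links, its absolute value is $m+O(1)$ on $s_1^m$ and $4m/3+O(1)$ on $(s_1s_2)^m$. The fractional Dehn twist coefficient is a quasimorphism that vanishes on $s_1^m$ and equals $m$ on $\Delta^{2m}$ [Ma]. Neither is at bounded distance from a multiple of the length, so part 1 and Theorem A apply.

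(3) The statistic is at most $|x|\log|S|$, and it is cut-additive by Lemma 1. It vanishes on the powers of $a$. By assumption, some $\Delta_{\{s,t\}}$ with $s\ne t$ exists and lies in $A^\circ$. By Lemma 2(b), some element of $P$ then has at least two words. So $\sigma>0$ by (13). ∎

### Penetration distance

Write $x=x^\bullet\Delta^j$ with $x^\bullet\in A^\circ$, taking $x^\bullet=x$ if $A$ is not spherical. For $s\in S$, the *penetration distance* $\operatorname{pd}(x,s)$ is the number of factors in the normal form of $x^\bullet$ beyond its longest common initial segment with the normal form of $(xs)^\bullet$.

Gebhardt and Tawn conjectured that its expectation is bounded for random positive braids of given word length [GT1, §3.2]. They proved a variant for elements of given *canonical* length in spherical type [GT2]. The next result proves the conjecture for uniform braids, with exponential tails, and extends it to all $A$ and $\omega$. It does not address their other model, uniform random words.

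**Corollary D.** *For all $k$ and $n$, we have $\mathbb P\big(\max_{s\in S}\operatorname{pd}(X_k,s)>n\big)\le Ce^{-cn}$.*

*Proof.* Suppose $x^\bullet=yby'$. We first show that $y$ left-divides $(xs)^\bullet$. This is clear if $A$ is not spherical. Otherwise write $\Delta^js=s'\Delta^j$ with $s'\in S$. If $x^\bullet s'\in A^\circ$, it equals $(xs)^\bullet$ and we are done.

If $x^\bullet s'\notin A^\circ$, then $\bar wy's'\notin A^\circ$. Indeed, otherwise $(yw,\bar wy's')$ would be a cut, by Lemma 2(a) and its reverse. So $\bar wy's'=y''\Delta$ and $x^\bullet s'=ywy''\Delta$. Cancelling $s'$ on the right shows that $ywy''$ left-divides $x^\bullet$, so it lies in $A^\circ$. Thus $(xs)^\bullet=ywy''$, as required.

If moreover $y=y_1by_2$, then by (4) both $x^\bullet$ and $(xs)^\bullet$ have a cut after $y_1w$. Both normal forms begin with that of $y_1w$. Hence $\operatorname{pd}(x,s)\le|x^\bullet|-|y_1|$.

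Consequently, if $\operatorname{pd}(x,s)>2n$ for some $s$, we can write $x^\bullet=x_0x_1x_2$ with $|x_1|=|x_2|=n$, and one of $x_1,x_2$ lies in $B$. By Proposition 3, such elements $x\in A_k$ have total weight at most $C\omega(B_n)\le Ce^{-cn}$. Since $\omega(A_k)\ge1$, the result follows. ∎
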